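\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\An}{\mathrm{And}}

\title{An elementary proof of the\\ sparse Brandt--Thomass\'e theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and He proved that, asymptotically almost surely, every spanning
triangle-free subgraph of $G(n,p)$ with minimum degree at least
$(1/3+\gamma)pn$ becomes homomorphic to an Andr\'asfai or Vega graph of
complexity at most $1/(3\gamma)$ after deleting $O_\gamma(n/p)$ edges.
We give a short proof, for all $p$, by a direct reduction to the dense
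theorem of Brandt and Thomass\'e. The only result quoted in the reduction
is Chernoff's inequality. In particular, it uses no regularity, inheritance,
removal or container lemma. It also shows that $O(\gamma^{-11}n/p)$
deletions make the subgraph four-colourable.
\end{abstract}

\section{Introduction}

Put $\alpha_2=2/5$, $\alpha_3=10/29$, and $\alpha_q=1/3$ for $q\ge4$.
A triangle-free graph with $n$ vertices and minimum degree greater than
$\alpha_qn$ is $q$-colourable. This is due to Andr\'asfai, Erd\H os and
S\'os \cite{AES} for $q=2$, to Jin \cite{Jin} for $q=3$, and to Brandt and
Thomass\'e \cite{BT} for $q\ge4$. Brandt and Thomass\'e showed, more
precisely, that above $n/3$ there is a homomorphism to an Andr\'asfai or
Vega graph $T$. These graphs and their \emph{certificate complexity}
$L(T)$ are defined in Section~\ref{sec:dense}.

Allen, B\"ottcher, Kohayakawa and Roberts \cite{ABKR} studied spanning
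triangle-free subgraphs $H$ of $G(n,p)$. They proved that, asymptotically
almost surely (a.a.s.), deleting $O_\gamma(n/p)$ edges makes $H$ bipartite
if $\delta(H)\ge(2/5+\gamma)pn$, and $r(\gamma)$-partite if
$\delta(H)\ge(1/3+\gamma)pn$. They showed that the order $n/p$ is best
possible, and conjectured an analogue of the Brandt--Thomass\'e theorem.
Gao and He proved it in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{GH}}]\label{thm:main}
For every $0<\gamma\le1/10$ there is $C_\gamma$ such that, for every
$p=p(n)\in(0,1]$, a.a.s.\ the following holds. From every spanning
triangle-free $H\subseteq G(n,p)$ with $\delta(H)\ge(1/3+\gamma)pn$ one
can delete at most $C_\gamma n/p$ edges so that the remaining graph has a
homomorphism to an Andr\'asfai or Vega graph $T$ with $L(T)\le1/(3\gamma)$.
\end{theorem}

Their proof, the only previous one we know of, uses a minimum-degree form
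of the sparse regularity lemma, two-sided regularity inheritance
\cite{ABHKP}, the codegree lemma of \cite{ABKR}, an extension of the
bad-star lemma of \cite{ABKR}, and a strengthening of the
Brandt--Thomass\'e theorem \cite{LPRstrong}.

\paragraph{What is new.}
We prove Theorem~\ref{thm:main} without any of these tools. From
Chernoff's inequality alone, we show that almost all of $H$ lies in a
\emph{dense} triangle-free graph with nearly the same relative minimum
degree. Throughout, $O(\cdot)$ without a subscript hides an absolute
constant.

\begin{theorem}\label{thm:transfer}
For $0<\eps\le1/10$ there is $C=O(\eps^{-11})$ such that, if $p^2n\ge C$,
then a.a.s.\ the following holds. Let $\alpha\ge1/3+10\eps$, and let
$H\subseteq G(n,p)$ be spanning and triangle-free with
$\delta(H)\ge\alpha pn$. Then there is a triangle-free graph $F$ on a
nonempty subset of $V(H)$ with
\[
 \delta(F)\ge(\alpha-9\eps)n
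 \qquad\text{and}\qquad |E(H)\setminus E(F)|\le Cn/p .
\]
\end{theorem}

Theorem~\ref{thm:main} follows by applying the original
Brandt--Thomass\'e theorem to $F$. Some such input is unavoidable, since
the case $p=1$ of Theorem~\ref{thm:main} implies the dense homomorphism
statement (see the final remark). In the colouring results of
\cite{ABKR,GH}, the constants coming from the regularity lemma are
replaced by a polynomial in $1/\gamma$ (Corollary~\ref{cor:colour}).

\paragraph{The idea.}
We give almost every vertex $y$ a set $J_y$ of at least roughly $\alpha n$
vertices, as a dense substitute for its neighbourhood, so that $J_y$ and
$J_z$ are nearly disjoint for all but $O_\eps(n/p)$ edges $yz$ of $H$. The
graph $F$ joins all pairs whose sets are nearly disjoint, and it is
triangle-free because $\alpha>1/3$. Both $|J_y|$ and $\delta(F)$ are
bounded below by one principle: a set of pairs with a short description
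meets the random graph in about a $p$-fraction of its elements, so it
must be large if it contains most of $H$.

The greedy choice in Step~1 below is in the spirit of the fingerprints of
Kleitman and Winston \cite{KW}; see also \cite{Nen}. Replacing sparse
relations by dense ones in stages resembles densification \cite{CFZ}.
Union bounds inside neighbourhoods, and the comparison of retained with
missing edges in Step~3, come from \cite{ABKR}; we replace their bad stars
by a double count. Joining disjoint large sets, and the final averaging
that bounds $L(T)$, are as in \cite{GH}.

\section{One property of the random graph}\label{sec:random}

Let $V=[n]$ and $\Gamma=G(n,p)$. For $R\subseteq V^2$ write
$R(y)=\{x:(y,x)\in R\}$. We regard a graph on $V$ as a symmetric subset of
$V^2$, so $\Gamma(y)$ is the neighbourhood of $y$. All failure
probabilities below tend to zero uniformly in $p$, so different ranges of
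$p$ may be treated separately.

For a binomial variable $\xi$, Chernoff's inequality
\cite[Theorem 2.1]{JLR} bounds $\Pr(|\xi-\E\xi|\ge s)$ by
$2\exp(-s^2/(2\E\xi+2s/3))$. If $0<\eps\le1$, $t>0$ and $s=\eps\E\xi+t$,
then the denominator is at most $3s/\eps$. Hence
\begin{equation}\label{eq:chernoff}
 \Pr\bigl(|\xi-\E\xi|\ge\eps\E\xi+t\bigr)\le2e^{-\eps t/3}.
\end{equation}

A \emph{rectangle} is a set $A\times B\subseteq V^2$. It is \emph{local},
with \emph{centre} $z$, if $A,B\subseteq\Gamma(z)$. We say that
$R\subseteq V^2$ has \emph{cost at most $M$} if
\[
 R=R_0\setminus(R_1\cup\dots\cup R_k),\qquad k\ge0,
\]
where the list $R_0,\dots,R_k$ consists of $a$ local rectangles and $b$
arbitrary rectangles, and $apn+bn\le M$. Up to a constant factor, the cost
is the number of bits in this description.

\begin{lemma}\label{lem:random}
Let $0<\eps\le1/10$, $K=34/\eps$ and $p\ge n^{-1/2}$. Then a.a.s.\
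$\Delta(\Gamma)\le2pn$ and, for all $M$, every $R\subseteq V^2$ of cost at
most $M$ satisfies
\begin{equation}\label{eq:random}
 (1-\eps)p|R|-KM\le|R\cap\Gamma|\le(1+\eps)p|R|+KM .
\end{equation}
\end{lemma}

\begin{proof}
The degree bound follows from \eqref{eq:chernoff} and a union bound. Fix
$(a,b)\ne(0,0)$ and let $M=apn+bn$. Fix which $a$ members of the list are
local, and fix their centres. There are at most $(n+1)^{a+b}\le e^M$
choices. Expose all pairs containing a centre, and suppose that every
centre has degree at most $2pn$. There are now at most
$4^{2apn+bn}\le e^{3M}$ choices for the rectangles, and so for $R$.

For each choice, let $R'$ consist of the pairs in $R$ that contain a centre
or lie on the diagonal. Both $p|R'|$ and $|R'\cap\Gamma|$ lie in $[0,4M]$.
Split $R\setminus R'$ into the pairs $(y,x)$ with $y<x$ and those with
$y>x$. Given the exposure, each part meets $\Gamma$ in a binomial number of
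pairs. Applying \eqref{eq:chernoff} to both parts with $t=15M/\eps$ shows
that \eqref{eq:random} fails for $R$ with probability at most $4e^{-5M}$.
So the probability that $\Delta(\Gamma)\le2pn$ but \eqref{eq:random} fails
for some $R$ is at most $\sum_{(a,b)\ne(0,0)}4e^{-apn-bn}=o(1)$.
\end{proof}

Until the end of Section~\ref{sec:transfer}, $\Gamma$ is a \emph{fixed}
graph satisfying the conclusion of Lemma~\ref{lem:random}. We need two
consequences. The first is a version of \eqref{eq:random} for single
vertices.

\begin{lemma}\label{lem:rows}
Let $S\subseteq V^2$ be a set, possibly random, that always has cost at
most $M$. Then all but $O(M/(\eps^2pn))$ vertices $y$ satisfy
\[
 \E|S(y)\cap\Gamma(y)|\le p\,\E|S(y)|+2\eps pn .
\]
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices violating the inequality. The set
$R=S\cap(B\times V)$ has size at most $|B|n$. It has cost at most $M$,
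since we have only shrunk $R_0$. Taking expectations in \eqref{eq:random}
gives
\[
 2\eps pn|B|\le\E\bigl(|R\cap\Gamma|-p|R|\bigr)\le\eps pn|B|+KM .
\]
Thus $|B|\le KM/(\eps pn)$.
\end{proof}

The second consequence uses the fact that near-disjointness of two sets can
be tested on a small sample.

\begin{lemma}\label{lem:disjoint}
Let $(P_y)_{y\in V}$ and $(Q_x)_{x\in V}$ be any families of subsets of
$V$, and let $0<\theta\le1$. Then all but $O(1/(\eps^3\theta p))$ vertices
$y$ satisfy
\[
 \#\{x\in\Gamma(y):|P_y\cap Q_x|\le\eps^2\theta n\}
 \le p\cdot\#\{x\in V:|P_y\cap Q_x|\le\theta n\}+7\eps pn .
\]
\end{lemma}

\begin{proof}
Let $k=\lceil1/(\eps\theta)\rceil\le2/(\eps\theta)$. Choose
$w_1,\dots,w_k\in V$ independently and uniformly, and put
\[
 S=V^2\setminus\bigcup_{i=1}^k
 \bigl(\{y:w_i\in P_y\}\times\{x:w_i\in Q_x\}\bigr).
\]
This set has cost at most $(k+1)n$, and it contains $(y,x)$ with
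probability $(1-|P_y\cap Q_x|/n)^k$. This probability is at least
$1-2\eps$ if $|P_y\cap Q_x|\le\eps^2\theta n$, and at most
$e^{-1/\eps}\le\eps$ if $|P_y\cap Q_x|>\theta n$. Let $N$ and $N'$ be the
counts on the left and right of the claimed inequality. By
Lemma~\ref{lem:rows}, all but $O(k/(\eps^2p))$ vertices $y$ satisfy
\[
 (1-2\eps)N\le p(N'+\eps n)+2\eps pn .
\]
Since $N\le2pn$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

Let $C$ be a sufficiently large absolute constant times $\eps^{-11}$, and
let $\alpha$ and $H\subseteq\Gamma$ be as in the theorem.

\paragraph{Step 1: a dense relation containing $H$.}
Start with $G=V^2$. As long as some vertex $y$ has
$|G\cap(H(y)\times H(y))|>\eps^4p^2n^2$, remove the local rectangle
$H(y)\times H(y)$ from $G$. This stops after at most $\eps^{-4}p^{-2}$
rounds. The final $G$ therefore has cost at most $2\eps^{-4}n/p$, and
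\begin{equation}\label{eq:greedy}
 \sum_{x\in H(y)}|H(y)\cap G(x)|\le\eps^4p^2n^2
 \qquad\text{for every }y\in V.
\end{equation}
Since $H$ is triangle-free, no edge of $H$ was removed. So
$|G(x)\cap\Gamma(x)|\ge\alpha pn$ for every $x$. By Lemma~\ref{lem:rows},
there is a set $X$ of $O(\eps^{-6}p^{-2})$ vertices such that
\begin{equation}\label{eq:Glarge}
 |G(x)|\ge(\alpha-2\eps)n\ge n/3\qquad\text{for every }x\notin X .
\end{equation}

\paragraph{Step 2: the sets $J_y$ are large.}
Define
\[
 J_y=\{x\in V:|H(y)\cap G(x)|\le\eps pn\}.
\]
By \eqref{eq:greedy}, at least $(\alpha-\eps)pn$ vertices $x\in H(y)$
satisfy $|H(y)\cap G(x)|\le\eps^3pn$. Lemma~\ref{lem:disjoint}, with
$P_y=H(y)$, $Q_x=G(x)$ and $\theta=\eps p$, now gives
\begin{equation}\label{eq:Jlarge}
 |J_y|\ge(\alpha-8\eps)n\ge(1/3+2\eps)n
\end{equation}
for all but $O(\eps^{-4}p^{-2})$ vertices $y$.

\paragraph{Step 3: few edges $yz$ have a given vertex in $J_y\cap J_z$.}
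Fix $x\notin X$. We claim that the set $I_x=\{y:x\in J_y\}$ spans
$O(\eps^{-2}n/p)$ edges of $H$.

Put $W=V\setminus G(x)$, so that $|W|\le2n/3$ by \eqref{eq:Glarge}. Let $I$
be the set of $y\in I_x$ with $|\Gamma(y)\cap W|\le(2/3+2\eps)pn$.
Lemma~\ref{lem:rows} with $S=V\times W$ gives
$|I_x\setminus I|=O(\eps^{-2}/p)$. These vertices meet only $O(\eps^{-2}n)$
edges, so it suffices to bound $e(H[I])$. For $y\in I$ let
\[
 N_y=H(y)\cap I,\qquad A_y=H(y)\cap W,\qquad
 D_y=(\Gamma(y)\setminus H(y))\cap W .
\]
Since $x\in J_y$, we have $|A_y|\ge(\alpha-\eps)pn\ge(1/3+9\eps)pn$, and
hence $|D_y|\le pn/3$.

Count the triples $(y,z,w)$ with $y\in I$, $z\in N_y$, $w\in A_y$ and
$(z,w)\in\Gamma$. In each of them $yz$ and $yw$ are edges of $H$, so $zw$
is not. Thus $z\in I$, $y\in N_z$, $w\in D_z$ and $(y,w)\in\Gamma$.
Therefore
\[
 \sum_{y\in I}|(N_y\times A_y)\cap\Gamma|
 \le\sum_{z\in I}|(N_z\times D_z)\cap\Gamma| .
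\]
Each of these rectangles is local, so \eqref{eq:random} applies to it with
$M=pn$. As $\sum_{y\in I}|N_y|=2e(H[I])$, we obtain
\[
 \Bigl[(1-\eps)\bigl(\tfrac13+9\eps\bigr)-\tfrac13(1+\eps)\Bigr]
 \,p^2n\cdot2e(H[I])\le2Kpn^2 .
\]
The square bracket is at least $\eps$. So $e(H[I])\le Kn/(\eps p)$, which
proves the claim.

\paragraph{Step 4: the graph $F$.}
Summing the claim over $x\notin X$, and using $e(H)\le pn^2$ for $x\in X$,
gives
\[
 \sum_{yz\in E(H)}|J_y\cap J_z|=\sum_{x\in V}e(H[I_x])
 \le O(\eps^{-2}n^2/p)+|X|pn^2=O(\eps^{-6}n^2/p).
\]
Call an edge $yz$ of $H$ \emph{heavy} if $|J_y\cap J_z|>\eps^3n$. There are
$O(\eps^{-9}n/p)$ heavy edges. So all but $O(\eps^{-10}p^{-2})$ vertices
lie in at least $(\alpha-\eps)pn$ edges of $H$ that are not heavy.
Lemma~\ref{lem:disjoint}, with $P_y=Q_y=J_y$ and $\theta=\eps$, then gives
\begin{equation}\label{eq:Flarge}
 \#\{z\in V:|J_y\cap J_z|\le\eps n\}\ge(\alpha-8\eps)n
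\end{equation}
for all but $O(\eps^{-10}p^{-2})$ vertices $y$.

Let $B$ be the set of vertices violating \eqref{eq:Jlarge} or
\eqref{eq:Flarge}. Then $|B|=O(\eps^{-10}p^{-2})$, so $|B|\le\eps n$
because $p^2n\ge C$. Define $F$ on $V\setminus B$ by
\[
 yz\in E(F)\quad\Longleftrightarrow\quad|J_y\cap J_z|\le\eps n .
\]
By \eqref{eq:Jlarge}, $F$ has no loops. It has no triangle, since the three
corresponding sets would have a union of size at least
$3(1/3+2\eps)n-3\eps n>n$. By \eqref{eq:Flarge},
$\delta(F)\ge(\alpha-9\eps)n$. Finally, every edge of $H$ outside $F$ is
heavy or meets $B$. The number of such edges is at most
$O(\eps^{-9}n/p)+2pn|B|\le Cn/p$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:dense}

For $k\ge1$, the \emph{Andr\'asfai graph} $\An_k$ has vertices
$v_0,\dots,v_{3k-2}$, with $v_r$ and $v_s$ adjacent when
$k\le|r-s|\le2k-1$. For $i\ge2$, the graph $\Upsilon_i^{00}$ is obtained
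from $\An_i$ by adding a disjoint six-cycle $avcubw$ and a disjoint edge
$xy$, and then joining
\begin{itemize}
\item $x$ to $a,b,c$, and $y$ to $u,v,w$;
\item $a,u$ to $v_0,\dots,v_{i-1}$; \ $b,v$ to $v_i,\dots,v_{2i-1}$; \ and
$c,w$ to $v_{2i},\dots,v_{3i-2}$.
\end{itemize}
For $\mu,\nu\in\{0,1\}$, the \emph{Vega graph} $\Upsilon_i^{\mu\nu}$ is
obtained by deleting $y$ if $\mu=1$ and $v_{2i-1}$ if $\nu=1$. As in
\cite{GH}, put
\[
 L(\An_k)=3k-1,\qquad L(\Upsilon_i^{\mu\nu})=27i-19-3\mu-3\nu .
\]
A \emph{blow-up} of $T$ replaces the vertices of $T$ by nonempty
independent sets, and its edges by complete bipartite graphs. We use two
facts about dense graphs from Brandt and Thomass\'e \cite{BT}.

\begin{itemize}
\item[(A)] Every maximal triangle-free graph with $N$ vertices and minimum
degree greater than $N/3$ is a blow-up of an Andr\'asfai or Vega graph.
(See \cite[Theorem 5.1]{LPR} for this statement and \cite{LPRstrong} for a
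proof.)

\item[(B)] Every Andr\'asfai or Vega graph $T$ has nonnegative vertex
weights $m(t)$, of total $L(T)$, such that every neighbourhood has weight
$(L(T)+1)/3$. (See \cite[Fact 4.2]{LPR}.)
\end{itemize}

The weights in (B) are explicit. For $\An_k$ they all equal $1$. For
$\Upsilon_i^{00}$ they are $1$ on $x,y,v_0,v_{2i-1}$; $3$ on the other
$v_j$; $3i-2$ on $a,b,u,v$; and $3i-3$ on $c,w$. If $\mu=1$, add $1$ at $x$
and subtract $1$ at $y,u,v,w$. If $\nu=1$, add $1$ at $v_0$ and subtract
$1$ at $b,v,v_{i-1},v_{2i-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 \ell=\Bigl\lfloor\frac1{3\gamma}\Bigr\rfloor+1,\qquad
 \eps=\frac1{10}\Bigl(\gamma-\frac1{3\ell}\Bigr)>0 .
\]
Take $C$ from Theorem~\ref{thm:transfer}, and let $C_\gamma=C+1$.

Suppose that $p^2n<C$. By \eqref{eq:chernoff}, a.a.s.\
$e(\Gamma)\le pn^2+n\le C_\gamma n/p$. Delete every edge of $H$ and take
$T=\An_1=K_2$, which has $L(T)=2\le1/(3\gamma)$.

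Otherwise, apply Theorem~\ref{thm:transfer} with $\alpha=1/3+\gamma$. It
gives a triangle-free graph $F$ on at most $n$ vertices, containing all but
at most $Cn/p$ edges of $H$, with $\delta(F)>(\frac13+\frac1{3\ell})n$.
Extend $F$ to a maximal triangle-free graph on the same vertices. By (A),
this is a blow-up of an Andr\'asfai or Vega graph $T$, say with classes
$U_t$. Write $L=L(T)$. For every $t\in V(T)$ we have
$\delta(F)\le\sum_{s\in N_T(t)}|U_s|$. Multiplying by $m(t)$, summing over
$t$ and using (B) gives
\[
 L\,\delta(F)\le\sum_{s\in V(T)}|U_s|\sum_{t\in N_T(s)}m(t)
 \le\frac{L+1}{3}\,n .
\]
Thus $\delta(F)\le(\frac13+\frac1{3L})n$, and so $L<\ell$. As $L$ is an
integer, $L\le1/(3\gamma)$.

Delete the edges of $H$ outside $F$. The vertices outside $V(F)$ are now
isolated. Mapping them arbitrarily, and mapping each $U_t$ to $t$, gives
the required homomorphism.
\end{proof}

The same reduction gives the colouring bounds of
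\cite[Corollary 1.2]{GH} with a polynomial constant.

\begin{corollary}\label{cor:colour}
Fix $q\ge2$ and $0<\gamma\le1$. For every $p=p(n)\in(0,1]$, a.a.s.\ every
spanning triangle-free $H\subseteq G(n,p)$ with
$\delta(H)\ge(\alpha_q+\gamma)pn$ can be made $q$-partite by deleting at
most
\[
 \min\Bigl\{O(\gamma^{-11})\frac np,\
 \Bigl(\frac1{2q}+\gamma\Bigr)pn^2\Bigr\}
\]
edges.
\end{corollary}

\begin{proof}
For the first bound take $\eps=\gamma/10$. If $p^2n<C$, delete every edge
as above. Otherwise Theorem~\ref{thm:transfer} gives $F$ with
$\delta(F)>\alpha_qn$, and $F$ is $q$-colourable by the dense theorems
quoted in the introduction.

For the second bound we argue as in \cite{GH}. A random $q$-colouring shows
that $e(\Gamma)/q$ deletions suffice. If $p\ge n^{-7/4}$, then a.a.s.\
$e(\Gamma)=(1/2+o(1))pn^2$. If $p<n^{-7/4}$, then $\Gamma$ has at most
$n^3p^2=o(1)$ two-edge paths in expectation, so it is a.a.s.\ bipartite.
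\end{proof}

\begin{remark}
Blow up a fixed graph $F$ with classes of size $s$, and delete fewer than
$s^2$ edges. A copy of $F$ survives, as one sees by choosing a random
vertex from each class. Letting $s\to\infty$, the case $p=1$ of
Theorem~\ref{thm:main} therefore implies that every triangle-free $F$ with
$\delta(F)>|V(F)|/3$ maps to an Andr\'asfai or Vega graph. So any proof of
Theorem~\ref{thm:main} must use or reprove this dense statement.

Applied to $C_5$ and to the classical graphs of H\"aggkvist and Hajnal, the
same observation shows that the thresholds $\alpha_q$ in
Corollary~\ref{cor:colour} cannot be lowered. The lower-bound constructions
for $p<1$ in \cite{ABKR,GH} are independent of Theorem~\ref{thm:main}, and
we do not revisit them.
\end{remark}

\end{document}
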